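# A sharp strengthening of the Erdős–Gallai–Tuza inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norin and Sun proved that every $n$-vertex graph satisfies $\alpha_1+\tau_B\le n^2/4$, settling conjectures of Erdős, Gallai and Tuza and of Lehel and Puleo. We prove that every graph with $n$ vertices and $m$ edges satisfies the stronger inequality
$$\alpha_1+\tau_B\le \frac{n^2}{4}-\frac1{10}\Big(\frac{n^2}{2}-m-\alpha_1\Big).$$
The constant $1/10$ is best possible, and we determine all cases of equality. We deduce a stability theorem of optimal order, and we find all graphs of odd order with $\alpha_1+\tau_B=\lfloor n^2/4\rfloor$.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n\ge1$ vertices and $m$ edges. A set of edges is *triangle-independent* if it contains at most one edge of each triangle. Let $\alpha_1(G)$ be the largest size of such a set. Let $\tau_1(G)$ and $\tau_B(G)$ be the least numbers of edges whose deletion makes $G$ triangle-free and bipartite, respectively, so that $\tau_1\le\tau_B$. We write $\vee$ for the join of graphs, and $C_5[k]$ for the blow-up of the 5-cycle with five independent classes of size $k$.

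### Previous results

Erdős, Gallai and Tuza [2] conjectured that $\alpha_1+\tau_1\le n^2/4$. Lehel and, independently, Puleo conjectured that even $\alpha_1+\tau_B\le n^2/4$. Puleo [8] studied minimal counterexamples and proved the second conjecture for graphs with no induced $K_4^-$. For all graphs, Puleo [7] obtained the bound $5n^2/16$, and Xu [9] obtained $4403n^2/15000$.

Norin and Sun [6] then proved both conjectures. Put
$$D(G)=\frac{n^2}{4}-\alpha_1(G)-\tau_B(G),\qquad Q(G)=\frac{n^2}{2}-m-\alpha_1(G).$$
Their theorem states that $D(G)\ge0$, with equality exactly for joins of balanced complete bipartite graphs. To my knowledge this is the best previous upper bound; see [5] for a recent account. Puleo [7] had proved that $Q(G)\ge0$, with equality for the same graphs.

### New results

Call a possibly empty list of positive integers $n_1,\dots,n_q$ *$k$-admissible* if every sum $\theta=\sum_i\varepsilon_in_i$ with $\varepsilon_i\in\{-1,0,1\}$ satisfies $|\theta|\in\{0,k\}$ or $|\theta|\ge4k$.

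**Theorem 1.** *Every graph satisfies $D(G)\ge Q(G)/10$. Equivalently,*
$$9\alpha_1(G)+10\tau_B(G)\le 2n^2+m.$$
*Equality holds if and only if $G$ is one of the following:*

1. *$K_{n_1,n_1}\vee\dots\vee K_{n_q,n_q}$;*
2. *$C_5[k]\vee K_{n_1,n_1}\vee\dots\vee K_{n_q,n_q}$, where $k\ge1$, $q\ge0$, and $n_1,\dots,n_q$ is $k$-admissible.*

Since $\tau_B\ge m-n^2/4$, we always have $D\le Q$. So Theorem 1 gives $Q/10\le D\le Q$, which implies both $Q\ge0$ and $D\ge0$. It strictly improves the Norin–Sun bound for every graph that does not attain that bound. The constant $1/10$ is optimal, even for large $n$, because $C_5[k]$ attains equality with $Q=5k^2/2$.

For triangle-free graphs the inequality reads $\tau_B\le\frac45(n^2/4-m)$. I do not claim this special case as new; see Erdős, Győri and Simonovits [3] and the flag algebra work of Hu, Lidický, Martins, Norin and Volec [4].

For odd $n$ the bound $n^2/4$ is never attained, so the characterization in [6] does not identify the extremal graphs. We identify them.

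**Theorem 2.** *Let $n$ be odd. Then $\alpha_1(G)+\tau_B(G)=\lfloor n^2/4\rfloor$ if and only if $G$ is one of the following, with $q\ge0$:*

1. *$K_{\ell,\ell+1}\vee K_{n_1,n_1}\vee\dots\vee K_{n_q,n_q}$, where $\ell\ge0$;*
2. *$C_5\vee K_{n_1,n_1}\vee\dots\vee K_{n_q,n_q}$, where $n_1,\dots,n_q$ is $1$-admissible.*

Now consider partitions of $V$ into possibly empty independent sets $A_1,B_1,\dots,A_q,B_q$. Let $N$ be the number of non-edges joining different sets. Adding these $N$ edges turns $G$ into the join of the graphs $K_{|A_i|,|B_i|}$. Define
$$\rho(G)=\min\Big(N+\frac12\sum_i(|A_i|-|B_i|)^2\Big),$$
where the minimum is over all such partitions. This measures the distance from $G$ to the Norin–Sun extremal family.

**Theorem 3 (stability).** *Every graph satisfies $\rho(G)/20\le D(G)\le2\rho(G)$.*

### Method

Norin and Sun, building on ideas from [1] and [7], choose an edge of a triangle-independent set $S$, give the $S$-neighbourhoods of its ends opposite colours, and recurse. We start with the same step, and identities (2) and (3) below are essentially theirs.

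There are two new ingredients. We extend the coloured set at random before recursing (Section 3). We then analyse the result by discharging along induced four-vertex paths (Sections 4 and 5). The proofs are self-contained and use no computer calculation.

## 2. Notation and counting

Fix a triangle-independent set $S$. Let $H=(V,S)$, and let $S(v)$ be the neighbourhood of $v$ in $H$. Each $S(v)$ is independent **in $G$**. In particular, $H$ is triangle-free.

We write $e$, $s$ and $\bar e$ for the numbers of edges of $G$, edges of $S$ and non-edges of $G$, inside one set or between two disjoint sets. For $W\subseteq V$ put
$$D_S(W)=\frac{|W|^2}{4}-s(W)-\tau_B(G[W]),\qquad Q_S(W)=\frac{|W|^2}{2}-e(W)-s(W),$$
$$F(W)=10D_S(W)-Q_S(W)=2|W|^2+e(W)-9s(W)-10\tau_B(G[W]).$$
The inequality in Theorem 1 says that $F(V)\ge0$ for all $G$ and $S$.

A *coloured set* is a set $X\subseteq V$ with a map $\sigma:X\to\{\pm1\}$. Let $\bar e^*(X)$ and $s^*(X)$ count the non-edges and the $S$-edges with at least one end in $X$. The *profit* of the coloured set is
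$$P(X,\sigma)=2|X|+4\bar e^*(X)-9s^*(X)-5\sum_{xy\in E(G[X])}\sigma(x)\sigma(y).$$

Let $W=V\setminus X$. Combine $\sigma$ with an optimal 2-colouring of $G[W]$ or with its negative, whichever is better (as in [8]). This gives
$$\tau_B(G)\le\tau_B(G[W])+\frac12e(X,W)+\frac12\sum_{xy\in E(G[X])}\big(1+\sigma(x)\sigma(y)\big).$$
Substituting, and using $2|X|^2-4e(X)=2|X|+4\bar e(X)$, we obtain
$$F(V)\ge F(V\setminus X)+P(X,\sigma).\tag{1}$$
By induction, it therefore suffices to find a nonempty coloured set of nonnegative profit.

For an edge $uv\in S$ write
$$A=S(u),\qquad B=S(v),\qquad Z=Z_{uv}=V\setminus(A\cup B).$$
The sets $A$ and $B$ are disjoint and independent. Sums over $uv\in S$ are over unordered edges.

A *path* is an ordered quadruple $p=(u,v,w,x)$ with $uv,vw,wx\in S$ and $ux\notin S$. Since $H$ is triangle-free, this is an induced path of $H$, and $x\in Z_{uv}$. Its reverse is $\bar p=(x,w,v,u)$. Let $\mathcal P$ be the set of paths. For $p=(u,v,w,x)$ define
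$$b_p=|S(v)\cap S(x)|,\qquad R_p=\frac{b_{\bar p}}{b_p},\qquad z_p=\frac{|S(u)\setminus(S(w)\cup S(x))|}{b_{\bar p}},\qquad t_p=\frac{|S(v)\setminus S(x)|}{|S(u)\setminus S(x)|}.$$
Here $b_p,R_p,t_p>0$, $z_p\ge0$ and $R_{\bar p}=1/R_p$. Since $b_{\bar p}=|S(u)\cap S(w)|$ and $S(w)\cap S(x)=\emptyset$, we have
$$|S(u)\setminus S(x)|=b_{\bar p}(1+z_p)=b_pR_p(1+z_p).$$
Call $S$ *rigid* if $R_p=1$ and $z_p=0$ for every path $p$.

**Lemma 4.** *We have*
$$\sum_{uv\in S}\big(|A||B|-s(A,B)\big)=\frac12|\mathcal P|,\tag{2}$$
$$\sum_{uv\in S}s(A\cup B,Z)=|\mathcal P|,\tag{3}$$
$$\sum_{uv\in S}\bar e(A\cup B,Z)\ \ge\ \sum_{p\in\mathcal P}R_p(1+z_p)\ \ge\ |\mathcal P|.\tag{4}$$
*The last inequality is strict unless $S$ is rigid.*

*Proof.* Identity (2) counts paths, up to reversal, by their middle edge. Identity (3) counts paths by their first edge.

The left side of (4) counts the quadruples $(u,v',v,x)$ with
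$$ux\notin S,\qquad v'\in S(u)\setminus S(x),\qquad v\in S(u),\qquad vx\notin E.$$
Here $uv'$ is the edge being summed over, and $vx$ is the non-edge. Suppose a triple $(u,v,x)$ extends to a path $p=(u,v,w,x)$. Then $vx\notin E$, because $v,x\in S(w)$. So the triple gives $|S(u)\setminus S(x)|=b_pR_p(1+z_p)$ quadruples. It extends to exactly $b_p$ paths, which proves the first inequality. The remaining assertions follow from $z_p\ge0$ and $R_p+R_{\bar p}\ge2$. ∎

## 3. Extending the coloured set

For $uv\in S$, let $P_0(uv)$ be the profit of $A\cup B$ with $A$ coloured $+1$ and $B$ coloured $-1$. Then
$$\begin{aligned}P_0(uv)&=2(|A|+|B|)^2+e(A,B)-9s(A,B)+4\bar e(A\cup B,Z)-9s(A\cup B,Z)\\
&\ge2(|A|-|B|)^2+8\big(|A||B|-s(A,B)\big)+4\bar e(A\cup B,Z)-9s(A\cup B,Z).\end{aligned}$$
Put $I=\sum_{uv\in S}(|S(u)|-|S(v)|)^2$. Lemma 4 gives
$$\sum_{uv\in S}P_0(uv)\ge2I+\sum_{p\in\mathcal P}\big(4R_p(1+z_p)-5\big).\tag{5}$$
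The left side can be negative, as it is for $C_5$. We therefore also colour some vertices of $Z$.

A *flag* is a pair $f=(uv,x)$, where $uv\in S$ is an unordered edge and $x\in Z_{uv}$. A path $(u,v,w,x)$ *belongs to* the flag $(uv,x)$; we write $p\in f$, or $f=f(p)$.

When considering one flag, we name the ends of its edge so that
$$a:=|S(u)\cap S(x)|\ \le\ b:=|S(v)\cap S(x)|.$$
The flag then has $b$ paths of the form $(u,v,\cdot,x)$, each with $b_p=b$. It also has $a$ paths of the form $(v,u,\cdot,x)$, each with $b_p=a$. Let $r$ be the number of $G$-neighbours of $x$ in $S(u)\setminus S(x)$. Define
$$L_f=2|Z_{uv}\setminus N_G(x)|-9|Z_{uv}\cap S(x)|,$$
$$\eta_f=\begin{cases}\max\{0,\,b-a-r\}&\text{if }|S(v)|\le5b,\\0&\text{otherwise,}\end{cases}\qquad
g_f=\begin{cases}\eta_f+L_f&\text{if }L_f\ge0,\\ \max\{0,\,\eta_f+L_f/5\}&\text{if }L_f<0.\end{cases}$$
The set $Z_{uv}\setminus N_G(x)$ includes $x$ itself. If $a=b$, then $\eta_f=0$ under either naming.

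**Lemma 5.** *For every $uv\in S$ there is a nonempty coloured set with profit at least*
$$P_0(uv)+\sum_{x\in Z_{uv}}g_{(uv,x)}.$$

*Proof.* Write $L_x,\eta_x,g_x$ for the quantities attached to the flag $(uv,x)$. Colour $A$ with $+1$ and $B$ with $-1$. Choose $w_+\in B$ and $w_-\in A$ uniformly at random.

Consider $x\in Z$ with $\eta_x>0$, and suppose first that $x$ has more $S$-neighbours in $B$ than in $A$. If $x\in S(w_+)$, declare $x$ *steered* with probability $|B|/(5|S(x)\cap B|)$. This number is at most $1$ because $\eta_x>0$. If $x$ is steered, colour it $+1$. If instead $x$ has more $S$-neighbours in $A$, proceed symmetrically with $A$, $w_-$ and the colour $-1$.

Steering has three properties.

- Each $x$ with $\eta_x>0$ is steered with probability exactly $1/5$.
- A steered vertex $x$ satisfies $-\sum_{y\in N_G(x)\cap(A\cup B)}\sigma(x)\sigma(y)\ge b-(a+r)=\eta_x$.
- Steered vertices of the same colour are non-adjacent in $G$, since they all lie in $S(w_+)$ or all lie in $S(w_-)$.

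Give the unsteered vertices of $Z$ independent uniform colours. Let $Y$ consist of all $x\in Z$ with $L_x\ge0$, together with all steered $x$ with $L_x<0<\eta_x+L_x/5$. Add $Y$ to the coloured set $A\cup B$.

The newly counted non-edges and $S$-edges are those inside $Z$ that meet $Y$. Each has one or two ends in $Y$. Hence the first three terms of the profit increase in total by at least $\sum_{x\in Y}L_x$.

For the last term, condition on the set of steered vertices, which determines $Y$. An edge with an unsteered end in $Y$ contributes $0$ in expectation. An edge between two steered vertices of $Y$ contributes $+5$. The edges from a steered $x\in Y$ to $A\cup B$ contribute at least $5\eta_x$. So the expected increase in profit is at least
$$\sum_{x\in Z}\Big(L_x\Pr(x\in Y)+5\eta_x\Pr(x\in Y\text{ and }x\text{ is steered})\Big)=\sum_{x\in Z}g_x.\qquad∎$$

To distribute $g_f$ among the paths of $f$, define the nondecreasing function
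$$\Gamma(y)=\begin{cases}y/2&\text{if }y\ge0,\\ y/5&\text{if }-5\le y\le0,\\-1&\text{if }y\le-5.\end{cases}$$
Every flag satisfies
$$g_f\ge\eta_f+\sum_{p\in f}\Gamma(L_f/b_p).\tag{6}$$
Indeed, if $b=0$, the right side is $0$. If $L_f\ge0$, each of the two groups of paths contributes at most $L_f/2$. If $b>0$ and $L_f<0$, the sum is at most $b\,\Gamma(L_f/b)=\max\{L_f/5,-b\}$, and (6) follows from $\eta_f\le b$.

## 4. A numerical lemma

For $R>0$ let
$$\pi(R)=\begin{cases}\min\{3,\ 4R+4/R-8\}&\text{if }R\le1,\\ \max\{0,\ 4R+4/R-11\}&\text{if }R\ge1.\end{cases}$$
Then
$$\pi(R)+\pi(1/R)=4R+4/R-8,\qquad\pi(R)\ge\max\{0,\,4R-11\}.\tag{7}$$
For $R,t>0$ and $z\ge0$ define
$$\Omega(R,z,t)=\pi(R)+4Rz+\Gamma\big(2t(1+z)-9z\big)-1.$$
Finally, let $c(t)=\min\{1,\ \max(t,1/t)-1\}$. Note that $c(t)=c(1/t)\in[0,1]$.

**Lemma 6.** *Write $\Omega=\Omega(R,z,t)$ and $c=c(t)$.*

- **(a)** *If $t\ge1$, then $\Omega\ge c$. The inequality is strict if $t=1$ and $z>0$.*
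- **(b)** *If $t<1$, then $\Omega>-c(1-Rz)$.*
- **(c)** *If $R(1+z)\ge4$, then $\Omega>0$.*

*Proof.* By (7) and $\Gamma\ge-1$, we have $\Omega\ge4R(1+z)-13$. This proves (c).

If $\pi(R)\ge3$, then $\Omega\ge1+4Rz$, and (a) and (b) follow. So assume $\pi(R)<3$. For every $y\ge0$ we then have
$$\pi(R)+Ry\ge\Phi(y):=4\sqrt{4+y}-8.\tag{8}$$
For $R\le1$, this is the AM–GM inequality applied to $(4+y)R+4/R$. For $R\ge1$, it follows from $Ry\ge y\ge\Phi(y)$. The function $\Phi$ is increasing and concave, and for $h\ge0$,
$$\Phi(y)>h\iff y>h+h^2/16.\tag{9}$$

Since $\Omega$ is nondecreasing in $t$, and $c(t)=1$ for $t\ge2$, we may assume $t\le2$. For $\kappa>0$ put
$$\varphi(z)=\Phi(\kappa z)+\Gamma\big(2t-(9-2t)z\big),\qquad z_0=\frac{2t}{9-2t},\qquad z_1=\frac{2t+5}{9-2t}.$$
The function $\varphi$ is concave on $[0,z_0]$, concave on $[z_0,z_1]$, and increasing on $[z_1,\infty)$. Its minimum is therefore one of
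$$\varphi(0)=t,\qquad\varphi(z_0)=\Phi(\kappa z_0),\qquad\varphi(z_1)=\Phi(\kappa z_1)-1.$$

*Part (a).* Take $\kappa=4$, so that $\Omega+1\ge\varphi(z)$ by (8). For $1\le t\le2$,
$$4z_0\ge\frac{8t}{7}>t+\frac{t^2}{16},\qquad4z_1\ge4>3+\frac9{16}.$$
By (9), $\varphi(z_0)>t$ and $\varphi(z_1)>2\ge t$. Hence $\varphi(z)\ge t=1+c$, strictly if $z>0$.

*Part (b).* Take $\kappa=4-c$, so that $\Omega+1-cRz\ge\varphi(z)$ by (8). It suffices to show that the three values above exceed $1-c$.

If $t\le1/2$, then $c=1$. The first two values are positive. So is the third, by (9), since $3z_1\ge5/3>17/16$.

If $1/2<t<1$, then $0<c<1$ and $\varphi(0)=t=1/(1+c)>1-c$. Next,
$$\kappa z_0=\frac{8-2c}{7+9c}>\frac{17}{16}(1-c)\ge(1-c)+\frac{(1-c)^2}{16}.$$
The strict inequality is equivalent to $153c^2-66c+9>0$, which holds because the discriminant is negative. So $\varphi(z_0)>1-c$ by (9). Finally, $z_1=(7+5c)/(7+9c)\ge3/4$ and $\kappa\ge3$. Thus $\varphi(z_1)\ge\Phi(9/4)-1=1>1-c$. ∎

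## 5. Proof of the inequality

**Proposition 7.** *Let $T=\sum_{uv\in S}P_0(uv)+\sum_fg_f$, where the second sum is over all flags. Then $T\ge0$. If $T=0$, then $S$ is rigid.*

*Proof.* Pairing each path with its reverse and using (7) gives $\sum_p4R_p=\sum_p(\pi(R_p)+4)$. Add (5) and all the inequalities (6), and move each $\Gamma$-term to the reversed path. This gives
$$T\ge2I+\sum_f\eta_f+\sum_{p\in\mathcal P}\Big(\pi(R_p)+4R_pz_p+\Gamma\big(L_{f(\bar p)}/b_{\bar p}\big)-1\Big).$$

Let $p=(u,v,w,x)$, so that $f(\bar p)=(xw,u)$. The set $S(v)$ is independent in $G$, contains $u$, and is disjoint from $S(w)$. Hence
$$S(v)\setminus S(x)\subseteq Z_{xw}\setminus N_G(u).$$
Also $|Z_{xw}\cap S(u)|=b_{\bar p}z_p$. Therefore
$$L_{f(\bar p)}\ge2|S(v)\setminus S(x)|-9b_{\bar p}z_p=b_{\bar p}\big(2t_p(1+z_p)-9z_p\big).$$
Writing $\Omega_p=\Omega(R_p,z_p,t_p)$, we conclude that
$$T\ge2I+\sum_f\Big(\eta_f+\sum_{p\in f}\Omega_p\Big).\tag{10}$$

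We show that each bracket in (10) is nonnegative. Fix a flag $f=(uv,x)$, with $a\le b$ and $r$ as in Section 3. If $b=0$ the bracket is $0$, so assume $b>0$. Put
$$t=\frac{|S(v)\setminus S(x)|}{|S(u)\setminus S(x)|},\qquad c=c(t).$$
The $b$ paths $(u,v,\cdot,x)$ have $t_p=t$. The $a$ paths $(v,u,\cdot,x)$ have $t_p=1/t$.

*Case 1: $t\ge1$.* By Lemma 6(a) and (b), the $b$ paths have $\Omega_p\ge c$, and the $a$ paths have $\Omega_p\ge-c$. The bracket is at least $(b-a)c\ge0$.

*Case 2: $t<1$ and $|S(v)|>5b$.* Each of the $b$ paths satisfies
$$R_p(1+z_p)=\frac{|S(u)\setminus S(x)|}{b}>\frac{|S(v)\setminus S(x)|}{b}>4,$$
so $\Omega_p>0$ by Lemma 6(c). The $a$ paths have $\Omega_p\ge0$ by Lemma 6(a). The bracket is positive.

*Case 3: $t<1$ and $|S(v)|\le5b$.* Let $p=(u,v,w,x)$ be one of the $b$ paths. The vertex $x$ has no $G$-neighbour in $S(w)$, so
$$r\le|S(u)\setminus(S(w)\cup S(x))|=bR_pz_p.$$
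Lemma 6(b) now gives $\Omega_p>-c(1-r/b)$. The $a$ paths have $\Omega_p\ge c$ by Lemma 6(a). Hence
$$\sum_{p\in f}\Omega_p>-c(b-a-r)\ge-\eta_f,$$
and the bracket is positive.

This proves $T\ge0$.

Now suppose $T=0$. Then $I=0$, so every component of $H$ is regular. Also every bracket vanishes, so Cases 2 and 3 do not occur. Regularity and $a\le b$ give $t\le1$, so $t=1$ for every flag that has a path. Lemma 6(a) then forces $z_p=0$ for every path. For $p=(u,v,w,x)$, regularity now gives
$$b_{\bar p}=|S(u)\setminus S(x)|=|S(x)\setminus S(u)|=b_p.$$
So $R_p=1$, and $S$ is rigid. ∎

**Proof of the inequality in Theorem 1.** We prove $F(V)\ge0$ by induction on $|V|$, starting from $F(\emptyset)=0$. If $S=\emptyset$, any single vertex has profit at least $2$. Otherwise, by Proposition 7, some $uv\in S$ satisfies
$$P_0(uv)+\sum_{x\in Z_{uv}}g_{(uv,x)}\ge0,$$
and Lemma 5 gives a nonempty coloured set of nonnegative profit. In both cases, (1) and the induction hypothesis give $F(V)\ge0$. ∎

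Applying this to induced subgraphs shows that $F(W)\ge0$ for every $W\subseteq V$. Since $D_S(W)\le Q_S(W)$, it follows that $D_S(W)\ge0$ as well.

## 6. The extremal graphs

**Lemma 8.** *Suppose $S$ is rigid, and let $K$ be the vertex set of a component of $H$. Then either $G[K]$ is bipartite, or $G[K]=H[K]\cong C_5[k]$ for some $k$.*

*Proof.* We may assume $|K|>1$. Choose $uv\in S$ inside $K$ with $|S(u)|+|S(v)|$ maximum. If $K=S(u)\cup S(v)$, then $G[K]$ is bipartite.

Otherwise, by connectivity and after possibly exchanging $u$ and $v$, there is a path $(u,v,w,x)$. Rigidity gives $S(u)\subseteq S(w)\cup S(x)$. If $S(u)\cap S(x)=\emptyset$, then $S(u)\subseteq S(w)\setminus\{x\}$, and the edge $vw$ contradicts the choice of $uv$. So $u$ and $x$ have a common $S$-neighbour, and $H[K]$ contains a 5-cycle.

Let $v_0\dots v_4$ be any 5-cycle in $H[K]$, with indices modulo $5$. Put $V_i=S(v_{i-1})\cap S(v_{i+1})$. Since $H$ is triangle-free, these five sets are disjoint, and any four consecutive vertices of the cycle form a path. Rigidity of these paths says that the $V_i$ have a common size $k$, and that
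$$S(v_i)\subseteq S(v_{i+2})\cup S(v_{i-2}),\qquad\text{so that}\qquad S(v_i)=V_{i-1}\cup V_{i+1}.$$

Let $y\in V_i$. Replacing $v_i$ by $y$ gives a 5-cycle with the same set $V_i$. Applying the previous paragraph to that cycle gives $|S(y)|=2k$ and
$$S(y)\subseteq S(v_{i+2})\cup S(v_{i-2})=\bigcup_{j\ne i}V_j.$$
The sets $V_i\cup V_{i\pm2}=S(v_{i\pm1})$ are independent in $G$. Hence $S(y)=V_{i-1}\cup V_{i+1}$. Thus $K=\bigcup_iV_i$ and $H[K]\cong C_5[k]$. The same independent sets show that $G[K]$ has no further edges. ∎

We record that $\tau_B(C_5[k])=k^2$. Deleting the edges between two consecutive classes suffices. Conversely, there are $k^5$ five-cycles meeting every class, and each edge lies in $k^3$ of them. So a component of the second type in Lemma 8 has $F(K)=0$ and $D_S(K)=k^2/4$.

Let $\bar e_0$ be the number of non-edges of $G$ between different components of $H$. Colour each $G[K]$ optimally, and flip these colourings independently at random. Each edge between components is monochromatic with probability $1/2$. This gives
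$$F(V)\ge\sum_KF(K)+4\bar e_0,\qquad D_S(V)\ge\sum_KD_S(K)+\frac12\bar e_0.\tag{11}$$

**Lemma 9.** *Let $G=C_5[k]\vee K_{n_1,n_1}\vee\dots\vee K_{n_q,n_q}$, and let $S$ consist of the edges inside the factors. Then $F(V)=0$ if and only if $n_1,\dots,n_q$ is $k$-admissible. In that case $|S|=\alpha_1(G)$.*

*Proof.* The set $S$ is triangle-independent, and $Q_S(V)=5k^2/2$. Let $\mu=m-\tau_B(G)$ be the size of a maximum cut. Then
$$0\le F(V)=9Q_S(V)-10\big(n^2/4-\mu\big).$$
So $F(V)=0$ if and only if every cut has size at most $n^2/4-9k^2/4$.

The cut defined by $\sigma:V\to\{\pm1\}$ has size
$$\frac{n^2}{4}-\frac14\Big(\sum_v\sigma(v)\Big)^2-\#\{\text{non-edges with differently coloured ends}\}.$$
Each class of each factor is an independent set of vertices with identical neighbourhoods. Hence some maximum cut is constant on every class, and we need only consider such colourings.

The bipartite factors contribute no bichromatic non-edges. They contribute $2\theta$ to the colour sum, where $\theta$ ranges over all sums $\sum\varepsilon_in_i$ with $\varepsilon_i\in\{-1,0,1\}$. For $C_5[k]$, the possible pairs (colour sum, number of bichromatic non-edges) are
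$$(\pm5k,\,0),\qquad(\pm3k,\,2k^2),\qquad(\pm k,\,2k^2),\qquad(\pm k,\,4k^2).$$
The set of values of $\theta$ is symmetric about $0$. So $F(V)=0$ if and only if every $\theta$ satisfies
$$|5k-2\theta|\ge3k,\qquad|3k-2\theta|\ge k,\qquad|k-2\theta|\ge k.$$
These conditions say that no $\theta$ lies in $(0,k)\cup(k,4k)$, which is $k$-admissibility. If $F(V)=0$, a larger triangle-independent set would violate the inequality already proved. ∎

**Equality in Theorem 1.** For a graph of the first type, the edges inside the factors form a triangle-independent set of size $n^2/2-m$. So $Q=0$, and hence $D=0$. Graphs of the second type attain equality by Lemma 9.

Conversely, let $|S|=\alpha_1(G)$ and $F(V)=0$. By (1), no coloured set has positive profit. Lemma 5 then gives $T\le0$, so $S$ is rigid by Proposition 7. By (11), $G$ is the join of the graphs $G[K]$, and $F(K)=0$ for every component $K$.

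If $G[K]$ is bipartite, then $0=F(K)\ge8(|K|^2/4-s(K))$, so $G[K]=H[K]$ is a balanced complete bipartite graph. By Lemma 8, every other component is a balanced blow-up of $C_5$.

Suppose two components are $C_5[k]$ and $C_5[k']$. They have optimal colourings with colour sums $k$ and $-k'$. Each of these coloured sets has profit $0$, so their union has profit $5kk'>0$, a contradiction. Thus there is at most one such component, and Lemma 9 completes the proof. ∎

**Proof of Theorem 2.** For odd $n$, the number $D(G)-1/4$ is a nonnegative integer. We must determine when $D(G)=1/4$.

For a graph of the first type, the edges inside the factors show that $Q\le1/2$. As $D\le Q$, we get $D=1/4$. For the second type, Lemma 9 gives $Q=5/2$ and $D=1/4$.

Conversely, suppose $D(G)=1/4$ and $|S|=\alpha_1(G)$. For $uv\in S$ we have $\tau_B(G)\le\tau_B(G[Z])+e(A\cup B,Z)/2$. Hence
$$\frac14\ge D_S(Z)+\frac{(|A|-|B|)^2}{4}+\Big[|A||B|-s(A,B)+\frac12\bar e(A\cup B,Z)-s(A\cup B,Z)\Big].$$
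One of $|Z|$ and $|A|-|B|$ is odd, so the first two terms on the right sum to at least $1/4$. Thus the bracket is at most $0$ for every $uv\in S$. Summing, and using (2) and (3), gives
$$\sum_{uv\in S}\bar e(A\cup B,Z)\le|\mathcal P|.$$
So $S$ is rigid by Lemma 4.

By (11), $G$ is the join of the graphs $G[K]$. Moreover, exactly one component has odd order. That component has $D_S(K)=1/4$, and all the others have $D_S(K)=0$. By Lemma 8, the even components are balanced complete bipartite graphs, and the odd one is $K_{\ell,\ell+1}$ or $C_5$. In the last case $F(V)=10\cdot\frac14-\frac52=0$, so Lemma 9 gives $1$-admissibility. ∎

## 7. Stability

**Proof of Theorem 3.** We first show by induction on $|V|$ that $\rho(G)\le2Q_S(V)$ for every triangle-independent set $S$.

If $S=\emptyset$, take the $A_i$ to be singletons and the $B_i$ to be empty. This gives $\rho(G)\le\bar e(V)+n/2=Q_S(V)$.

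Otherwise, for $uv\in S$ put
$$C(uv)=\frac12(|A|-|B|)^2+\bar e(A,B)+\bar e(A\cup B,Z).$$
Using $A,B$ as one pair of the partition gives $\rho(G)\le C(uv)+\rho(G[Z])$. A direct calculation gives
$$Q_S(V)-Q_S(Z)=C(uv)+\big(|A||B|-s(A,B)\big)-s(A\cup B,Z).$$
By Lemma 4,
$$\sum_{uv\in S}\Big(2Q_S(V)-2Q_S(Z)-C(uv)\Big)=\sum_{uv\in S}C(uv)-|\mathcal P|\ge0.$$
So some edge satisfies $C(uv)+2Q_S(Z)\le2Q_S(V)$, which completes the induction. Taking $S$ maximum and applying Theorem 1, we obtain
$$\rho(G)\le2Q(G)\le20D(G).$$

For the other inequality, take a partition attaining $\rho(G)$. The edges joining $A_i$ to $B_i$, over all $i$, form a triangle-independent set. Hence $\alpha_1(G)\ge\sum_i|A_i||B_i|-N$. Also
$$\frac{n^2}{2}-m=N+\frac12\sum_i\big(|A_i|^2+|B_i|^2\big).$$
Therefore
$$D(G)\le Q(G)\le2N+\frac12\sum_i(|A_i|-|B_i|)^2\le2\rho(G).\qquad∎$$

## References

[1] P. Erdős, R. Faudree, J. Pach and J. Spencer, *How to make a graph bipartite*, J. Combin. Theory Ser. B 45 (1988), 86–98.

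[2] P. Erdős, T. Gallai and Zs. Tuza, *Covering and independence in triangle structures*, Discrete Math. 150 (1996), 89–101.

[3] P. Erdős, E. Győri and M. Simonovits, *How many edges should be deleted to make a triangle-free graph bipartite?*, in Sets, Graphs and Numbers (Budapest, 1991), North-Holland, 1992.

[4] P. Hu, B. Lidický, T. Martins, S. Norin and J. Volec, *Large multipartite subgraphs in H-free graphs*, in Extended Abstracts EuroComb 2021.

[5] Z. Liu and Q. Zeng, *Sharp asymptotics for triangle independence and covering numbers*, arXiv:2608.15561.

[6] S. Norin and Y. R. Sun, *Triangle-independent sets vs. cuts*, arXiv:1602.04370.

[7] G. J. Puleo, *On a conjecture of Erdős, Gallai, and Tuza*, arXiv:1311.5332.

[8] G. J. Puleo, *Extremal aspects of the Erdős–Gallai–Tuza conjecture*, arXiv:1408.5176.

[9] H. Xu, *A note on bipartite subgraphs and triangle-independent sets*, arXiv:1512.06202.
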